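\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[2]{\medbreak\noindent\emph{Step #1. #2}\smallbreak}
\newcommand{\case}[2]{\medbreak\noindent\emph{Case #1. #2}\smallbreak}
\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ot}{\otimes}
\newcommand{\toba}{\mathscr B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\ag}{\mathfrak a}
\newcommand{\dg}{\mathfrak d}
\newcommand{\eg}{\mathfrak e}
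\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\mathfrak h}
\newcommand{\ig}{\mathfrak i}
\newcommand{\mg}{\mathfrak m}
\newcommand{\pg}{\mathfrak p}
\newcommand{\ug}{\mathfrak u}
\newcommand{\un}{\underline n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\yd}[1]{{}^{\ku #1}_{\ku #1}\mathcal{YD}}

\begin{document}

\title[Graded pointed Hopf algebras over $p$-groups]{The structure of graded pointed Hopf algebras over $p$-groups in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite-dimensional pointed Hopf algebra over an algebraically closed field of characteristic $p\ge 5$, whose group-like elements form a $p$-group. We prove that the graded Hopf algebra $\gr H$ is an extension of a cocommutative Hopf algebra by a commutative one. The infinitesimal braiding is arbitrary and generation in degree one is not assumed.

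We deduce a description of all the diagrams of such Hopf algebras in terms of $\Z$-graded infinitesimal group schemes, and we show that $\gr H$ has finitely generated cohomology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper deals with the classification of finite-dimensional pointed Hopf algebras over an algebraically closed field $\ku$ of characteristic $p>0$. Let $H$ be such a Hopf algebra and $G$ its group of group-like elements. The graded Hopf algebra associated with the coradical filtration is a bosonization $\gr H\simeq \cR\#\ku G$. The braided Hopf algebra $\cR=\bigoplus_n\cR^n$ is the \emph{diagram} of $H$, and it contains the Nichols algebra of the \emph{infinitesimal braiding} $\cR^1$. The lifting method \cite{AS} asks for
\begin{enumerate}[label=(\roman*)]
\item the finite-dimensional Nichols algebras over $G$;
\item all the finite-dimensional diagrams over $G$;
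\item the Hopf algebras $H$ with a given $\gr H$.
\end{enumerate}

In characteristic $0$ and for $G$ abelian, every finite-dimensional diagram is a Nichols algebra \cite{An}; see \cite{X} for results of this kind in dimension prime to $p$. When $G$ is a $p$-group, problem (ii) is much larger than (i), as one sees already for the trivial group.

\begin{example}\label{exa:connected}
If $G$ is trivial, then the Nichols algebras are the truncated polynomial rings on primitive generators. The diagrams are the duals of the restricted enveloping algebras $\ug(\mathfrak n)$, with $\mathfrak n$ any finite-dimensional graded restricted Lie algebra generated in degree one. In particular $\gr H$ is commutative \cite[Chapter XI]{Sw}.
\end{example}

Over a non-trivial $p$-group the braiding need not be of diagonal type, and the literature offers examples and classifications in low dimension. The results closest to ours are the following.

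\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item Pointed Hopf algebras of dimensions $p^2$ and $p^3$ are studied in \cite{WW,NW}.

\item The Jordan plane is a Nichols algebra of dimension $p^2$ over $\Z/p$, for $p$ odd \cite{CLW}. Andruskiewitsch, Angiono and Heckenberger \cite{AAH2} found many other finite-dimensional Nichols algebras of non-diagonal type, modelled on those of finite Gelfand--Kirillov dimension in characteristic $0$ \cite{AAH1}. For $p=2$ see \cite{ABDF}.

\item Andruskiewitsch and Pe\~na Pollastri \cite{AP} presented the double of the Jordan plane as an extension of $\ug(\mathfrak{sl}_2)$ by a commutative Hopf algebra, and gave examples of pre-Nichols algebras of the Jordan plane.

\item Andruskiewitsch and Natale \cite{AN} showed, from the explicit presentations, that suitable bosonizations of the Jordan plane and of a family of algebras from \cite{AAH2} are split abelian extensions. They deduced the finite generation of their cohomology; see also \cite{NWW}.
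\end{itemize}

Here an \emph{abelian extension} is an extension of a cocommutative Hopf algebra by a commutative one. We show that, for $p\ge5$, abelian extensions account for all the diagrams over all $p$-groups. This answers (ii) in the same sense as Example \ref{exa:connected} does for the trivial group.

\subsection{The main results}
\emph{Except in Remark \ref{rem:char2}, we assume that $p\ge 5$.} Let $\Gamma$ be the normal subgroup of $G$ generated by the support of $\cR^1$. We only require that $\Gamma$ be a $p$-group. This holds when $G$ is a $p$-group, in particular for every pointed Hopf algebra of dimension $p^n$.

\begin{theorem}\label{thm:main}
Let $H$ be a finite-dimensional pointed Hopf algebra such that $\Gamma$ is a $p$-group. Then $\gr H$ is an abelian extension.

More precisely, $\Gamma$ is abelian, and $\cR$ has a commutative Hopf subalgebra $\mathcal C$ and a cocommutative Hopf quotient $\mathcal Q$, both with trivial action of $\Gamma$, such that the following sequence of Hopf algebras is exact:
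\begin{align*}
\ku\to \mathcal C\#\ku\Gamma\to \gr H\to \mathcal Q\#\ku (G/\Gamma)\to\ku .
\end{align*}
\end{theorem}

As a braided Hopf algebra, $\cR$ only depends on the action and the coaction of $\Gamma$. Also, the diagrams are exactly the graded duals of the pre-Nichols algebras. So (ii) amounts to describing the finite-dimensional pre-Nichols algebras over $\Gamma$, together with the extensions of the action to $G$.

Recall that a finite-dimensional abelian extension $K\to A\to Q$ determines a cocommutative Hopf algebra with an exact factorization into $Q$ and $K^*$. The extensions associated with a given factorization are parametrized by a cohomology group, whose zero element is the split extension \cite{Ma}.

\begin{definition}\label{def:datum}
Let $\Gamma$ be a finite abelian $p$-group. A \emph{$\Gamma$-datum} is a finite-dimensional $\Z$-graded cocommutative Hopf algebra $\cU$ with an exact factorization $\cU=\cU^+\cU^-$ into graded Hopf subalgebras, subject to the following conditions, where $\g=\bigoplus_n\g_n$ is the Lie algebra of primitive elements of $\cU$.
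\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item $\cU^-$ lives in degrees $\le0$ and its component of degree $0$ is $(\ku\Gamma)^*$.
\item $\cU^+$ is generated by $\g_1$, and the weights of $(\ku\Gamma)^*$ on $\g_1$ generate $\Gamma$.
\item\label{item:transitive} No non-zero element of $\g_{<0}$ commutes with $\g_1$.
\end{enumerate}
\end{definition}

Thus $\cU$ is the group algebra of a $\Z$-graded infinitesimal group scheme whose part of degree zero is diagonalizable, and $\cU^+=\ug(\g_{>0})$.

\begin{theorem}\label{thm:classification}
Let $\Gamma$ be a finite abelian $p$-group. The bosonizations $R\#\ku\Gamma$ of the finite-dimensional pre-Nichols algebras $R$ such that $\supp R^1$ generates $\Gamma$ are exactly the graded abelian extensions
\begin{align}\label{eq:datum-extension}
\ku\to(\cU^-)^*\to A\to\cU^+\to\ku
\end{align}
associated with $\Gamma$-data. The datum and the sequence \eqref{eq:datum-extension} are determined by $R$, and every $\Gamma$-datum occurs.
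\end{theorem}

For instance, every Jacobson--Witt algebra arises in this way from a diagram, see Example \ref{exa:witt}. Our last result verifies the finite generation conjecture of Etingof and Ostrik \cite{EO} for a class that includes all coradically graded pointed Hopf algebras of dimension $p^n$.

\begin{theorem}\label{thm:fgc}
Let $H$ be as in Theorem \ref{thm:main}. Then the algebra $\Ext^*_{\gr H}(\ku,\ku)$ is finitely generated, and $\Ext^*_{\gr H}(\ku,N)$ is a finitely generated module over it for every finite-dimensional $\gr H$-module $N$.
\end{theorem}

We do not treat problem (iii), and we make no claim about $H$ itself. The precise form of Theorem \ref{thm:main} is false for $p=2$, see Remark \ref{rem:char2}; we do not know whether it holds for $p=3$.

The proof of Theorem \ref{thm:main} does not use a list of Nichols algebras. We filter the bosonization of a pre-Nichols algebra by commutators and obtain a Lie bialgebra. The Theorem then follows once we know that the elements coming from $\Gamma$ lie in an abelian ideal of its double. The only possible obstruction is a non-abelian chief factor carrying an invariant form. We exclude it by means of the Block--Wilson--Strade--Premet classification of simple modular Lie algebras.

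\subsection{Contents of the paper}
Section \ref{sec:prelim} collects the facts that we quote. Section \ref{sec:lie} contains the result on Lie algebras. In Section \ref{sec:filtration} we study the commutator filtration and prove Theorem \ref{thm:main}. Theorem \ref{thm:classification} and some examples are in Section \ref{sec:classification}, and Theorem \ref{thm:fgc} is proved in Section \ref{sec:cohomology}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
All groups denoted by $G$, $\Gamma$ or $\Lambda$ are finite. The augmentation ideal of an augmented algebra $A$ is $A^+$, and $[a,b]=ab-ba$ is always the ordinary commutator.

If $E=\bigoplus E(n,k)$ is a $\Z^2$-graded vector space, then we call $n$ the \emph{level} and set $E_n=\bigoplus_kE(n,k)$. The notations $E_{>0}$, $E_{\le0}$, etc.\ refer to the level. An \emph{invariant form of degree $\sigma\in\Z^2$} on a $\Z^2$-graded Lie algebra $E$ is a non-degenerate invariant symmetric bilinear form such that $(E(\alpha),E(\beta))=0$ unless $\alpha+\beta=\sigma$. We regard a $\Z^2$-grading as an action of the torus $(\ku^\times)^2$.

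\subsection{Yetter--Drinfeld modules and pre-Nichols algebras}\label{subsec:yd}
We refer to \cite{AS,HS}. An object of $\yd{G}$ is a $G$-module $V=\bigoplus_{g\in G}V_g$ with $h\cdot V_g=V_{hgh^{-1}}$. Its braiding is $c(v\ot w)=g\cdot w\ot v$ for $v\in V_g$, and $\supp V=\{g:V_g\ne0\}$.

Graded Hopf algebras $R=\bigoplus_{n\ge0}R^n$ in $\yd{G}$ are assumed to have $R^0=\ku$ and finite-dimensional components. Such an $R$ is a \emph{pre-Nichols algebra} if it is generated by $V=R^1$; it then projects onto the Nichols algebra $\toba(V)$. In $R\#\ku G$ we have
\begin{align}\label{eq:skew}
\Delta(x)&=x\ot1+g\ot x,& hxh^{-1}&=h\cdot x,& &x\in V_g,\ h\in G.
\end{align}
The graded dual $R^*$ is a graded Hopf algebra in $\yd{G}$, with
\begin{align}\label{eq:pairing}
\langle ff',r\rangle&=\langle f,r^{(2)}\rangle\langle f',r^{(1)}\rangle,&
\langle f,rr'\rangle&=\langle f^{(2)},r\rangle\langle f^{(1)},r'\rangle .
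\end{align}
It is coradically graded if and only if $R$ is a pre-Nichols algebra. We also use that $R$ is a graded free left and right module over any graded Hopf subalgebra, and that $R\simeq R^{\operatorname{co}\pi}\ot Q$ as graded vector spaces for any surjection $\pi:R\to Q$ of graded Hopf algebras \cite[Chapter 6]{HS}.

The next Lemma is an instance of the criterion of type C of \cite{ACG}.

\begin{lemma}\label{lemma:support}
Let $V\in\yd{G}$ with $\dim\toba(V)<\infty$. If $\supp V$ generates a $p$-group, then this group is abelian.
\end{lemma}

\begin{proof}
Suppose that $g,h\in\supp V$ do not commute and let $G'=\langle g,h\rangle$. Their conjugacy classes in $G'$ have at least $p$ elements. They are different, as $G'/[G',G']$ is not cyclic. Choose simple subobjects $V_1,V_2$ of $V$ in $\yd{G'}$ supported on these classes. Then $\dim\toba(V_1\oplus V_2)<\infty$, and $c^2\neq\id$ on $V_1\ot V_2$ because $ghg^{-1}\ne h$. All such pairs whose support generates a non-abelian group are listed, over any field, in \cite[Theorem 2.1]{HV}. In that list both modules have dimension at most $4$, a contradiction.
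\end{proof}

\subsection{Abelian extensions}
An exact sequence $\ku\to K\to A\to Q\to\ku$ of finite-dimensional Hopf algebras is \emph{split} if there are a right $Q$-colinear section $s:Q\to A$ that is an algebra map and a left $K$-linear retraction $r:A\to K$ that is a coalgebra map, with $rs=\varepsilon$; see \cite[\S2]{AN}.

Let $\Lambda$ be an abelian normal subgroup of $G$. A sequence $C\hookrightarrow R\overset{\pi}{\twoheadrightarrow}Q$ of graded Hopf algebras in $\yd{G}$ with supports in $\Lambda$ is \emph{$\Lambda$-abelian} if
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item $\pi(C^+)=0$ and $R\simeq C\ot Q$ as graded vector spaces; equivalently, $C=R^{\operatorname{co}\pi}$;
\item $\Lambda$ acts trivially on $C$ and on $Q$, so that these are ordinary Hopf algebras;
\item $C$ is commutative and $Q$ is cocommutative.
\end{itemize}
In this case $Q^*\hookrightarrow R^*\twoheadrightarrow C^*$ is also $\Lambda$-abelian.

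\begin{lemma}\label{lemma:bosonization}
Let $C\hookrightarrow R\twoheadrightarrow Q$ be $\Lambda$-abelian, with $\dim R<\infty$. Then
\begin{align*}
\ku\to C\#\ku\Lambda\to R\#\ku G\overset{\Pi}{\to}Q\#\ku(G/\Lambda)\to\ku
\end{align*}
is an abelian extension. It is split if $\Pi$ maps some left coideal subalgebra of $R\#\ku G$ isomorphically onto $Q\#\ku(G/\Lambda)$.
\end{lemma}

\begin{proof}
Set $A=R\#\ku G$ and $K=C\#\ku\Lambda$. Then $K$ is commutative, and $Q\#\ku(G/\Lambda)$ is cocommutative since $G/\Lambda$ coacts trivially on $Q$. We have $AK^+\subseteq\ker\Pi$. As $A$ is free over $K$, equality holds by dimension, and then $K=A^{\operatorname{co}\Pi}$.

For the last claim, apply the antipode to get a right coideal subalgebra $Z$ on which $\Pi$ is bijective. Then $s=(\Pi|_Z)^{-1}$ is a colinear algebra map, so $A\simeq K\ot Z$ by multiplication. The kernel of $r=\id\ot\varepsilon:A\to K$ is the coideal $AZ^+$. Hence $r$ is a coalgebra map.
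\end{proof}

\subsection{Simple Lie algebras}\label{subsec:simple}
All the Lie algebras in this Subsection are finite-dimensional. We need the following results.

\begin{enumerate}[leftmargin=*,label=\rm(L\arabic*)]
\item\label{L:block} \cite{Bl}, \cite[\S3.3]{St}. Let $M$ be a non-abelian Lie algebra with no proper non-zero ideal stable under $\Der M$. Then $M\simeq S\ot\cO$, with $S$ simple and $\cO=\ku[y_1,\dots,y_l]/(y_1^p,\dots,y_l^p)$, $l\ge0$. The ideals of $M$ are the $S\ot J$, with $J$ an ideal of $\cO$; the centroid of $M$ is $\cO$; and
$\Der M=(\Der S\ot\cO)\oplus(\id\ot\Der\cO)$.

\smallbreak
\item\label{L:class} \cite[Theorem 7]{PS}. A simple Lie algebra $S$ is classical, of Melikian type, or of filtered Cartan type. In the first case $(\Aut S)^\circ$ is a simple algebraic group \cite{Ste}. In the second $\dim S$ is a power of $5$.

\smallbreak
\item\label{L:cartan} \cite[\S4.2]{St}. If $S$ is of Cartan type, then it has a filtration
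$S=S_{(-\mu)}\supset S_{(1-\mu)}\supset\cdots$ stable under $\Aut S$, with the following properties. The graded Lie algebra $\gr S$ contains a simple graded ideal $X=\bigoplus_{i=-\mu}^{s}X_{[i]}$ with zero centralizer, and $X$ is one of the algebras in Table \ref{tab:cartan} with its standard grading. Moreover $\gr_{-\mu}S=X_{[-\mu]}$ is a non-trivial simple $X_{[0]}$-module.

\smallbreak
\item\label{L:der} \cite[Theorem 7.1.2]{St}. The derivations of $S(m;\un)^{(1)}$ of negative standard degree are spanned by the $(\ad\partial_i)^{p^k}$, $0\le k<n_i$.
\end{enumerate}

\begin{table}[ht]
\caption{Graded simple Lie algebras of Cartan type \cite[Chapter 4]{SF}}\label{tab:cartan}
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$X$&$\mu$&$\dim X$&$\dim X_{[-\mu]}$&$\dim X_{[s]}$\\\hline
$W(m;\un)$&$1$&$mp^{|\un|}$&$m$&$m$\\\hline
$S(m;\un)^{(1)}$, $m\ge3$&$1$&$(m-1)(p^{|\un|}-1)$&$m$&$\binom m2$\\\hline
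$H(2r;\un)^{(2)}$&$1$&$p^{|\un|}-2$&$2r$&$2r$\\\hline
$K(2r+1;\un)$, $p\nmid r+2$&$2$&$p^{|\un|}$&$1$&$1$\\\hline
$K(2r+1;\un)^{(1)}$, $p\mid r+2$&$2$&$p^{|\un|}-1$&$1$&$2r$\\\hline
\end{tabular}
\end{table}

We set $q_i=p^{n_i}$ and $\tau=(q_1-1,\dots,q_m-1)$. The algebra $W(m;\un)$ has a basis $x^{(a)}\partial_i$, $0\le a\le\tau$, where the $x^{(a)}$ are divided powers and $x^{(a)}\partial_i$ has standard degree $|a|-1$. Its top component is spanned by the $x^{(\tau)}\partial_i$. The top component of $S(m;\un)^{(1)}$ has degree $s=|\tau|-2$ and basis
\begin{align}\label{eq:topS}
&\partial_j(x^{(\tau)})\partial_i-\partial_i(x^{(\tau)})\partial_j,& &i<j.
\end{align}

\section{Graded Lie algebras with an invariant form}\label{sec:lie}

\subsection{The setting and the statement}
Let $\delta=(0,1)$. In this Section $\dg$ is a finite-dimensional $\Z^2$-graded Lie algebra with an invariant form of degree $\delta$. We set $\hg=\dg(0,0)$, $\ag=\dg(\delta)$, and we assume:
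\begin{enumerate}[leftmargin=*,label=\rm(D\arabic*)]
\item\label{D:zero} $\dg_0=\hg\oplus\ag$ is abelian, and $\hg$ acts faithfully and diagonalizably on $\dg$;
\item\label{D:gen} the Lie algebra $\dg_{>0}$ is generated by $\dg_1$.
\end{enumerate}

\begin{theorem}\label{thm:lie}
The subspace $\ag$ is contained in an abelian ideal of $\dg$.
\end{theorem}

The following observation is used three times.

\begin{remark}\label{rem:orth}
Let $E$ be a $\Z^2$-graded Lie algebra with an invariant form of degree $\sigma$, such that $E(0,0)$ has no non-zero ad-nilpotent element. Then $E(\sigma)$ is orthogonal to every graded subspace consisting of ad-nilpotent elements, because such a subspace has no component of degree $(0,0)$.
\end{remark}

\subsection{The simple case}

\begin{prop}\label{prop:simple}
Let $S$ be a finite-dimensional simple $\Z^2$-graded Lie algebra with an invariant form of degree $\sigma=(d,k)$, where $d\ge0$ and $k$ is odd. Assume that $S(0,0)$ has no non-zero ad-nilpotent element. Let $\pg=(\Der S)_{>0}$. Then the elements of $U(\pg)\cdot S(\sigma)$ commute with each other.
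\end{prop}

\begin{proof}
The involution $\alpha\mapsto\sigma-\alpha$ of $\Z^2$ has no fixed point. Hence $\dim S$ is even and $S$ is not of Melikian type. The invariant bilinear forms on $S$ form a line, on which $(\Aut S)^\circ$ acts by a character. If $S$ were classical, then this character would be trivial and $\sigma$ would be $0$. By \ref{L:class}, $S$ is of Cartan type. We use the notation of \ref{L:cartan}. The subspaces $S_{(i)}$ are $\Z^2$-graded, hence so are $\gr S$ and $X$.

\step{1}{For $j\geq 1-\mu$ we have $S_{(j)}^\perp\subseteq S_{(s-\mu+1-j)}$.}

Let $0\ne v\in S_{(j)}^\perp$ have leading term $\bar v\in\gr_iS$. If $u_t\in S_{(i_t)}$ and $\sum_ti_t\ge j+\mu$, then $\ad u_1\cdots\ad u_r$ maps $S$ into $S_{(j)}$. By invariance, the reversed product annihilates $v$. Thus $U(X)\cdot\bar v$ lives in standard degrees $\le i+j+\mu-1$. This module contains $0\ne[X,\bar v]\subseteq X$, so it contains $X$. Hence $s\le i+j+\mu-1$.

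\step{2}{$X=S(3;\un)^{(1)}$, and $S_{(0)}^\perp$ maps isomorphically onto $X_{[s]}$.}

We compare the two ends of $X$, as is done in \cite{Fa} for graded algebras. The $S_{(0)}$-module $E=S_{(1-\mu)}^\perp\simeq X_{[-\mu]}^*$ is simple. So it embeds into a single $\gr_iS$, and $i\ge s$ by Step 1. Its image $\bar E$ satisfies $\bar E=[X_{[0]},\bar E]\subseteq X$, whence $i=s$. Since $\bar E$ is stable under the $X_{[j]}$, $j\ge0$, and generates $X$ as an ideal, $\bar E=X_{[s]}$.

Now $X$ and $X^*$ are simple graded $X$-modules. Each of them is the unique simple graded quotient of the module induced from its top component, and these components are isomorphic up to the shift by $\sigma$. Therefore $\dim X(\alpha)=\dim X(\sigma-\alpha)$ for all $\alpha$, and $\dim X$ is even. As also $\dim X_{[s]}=\dim X_{[-\mu]}$, Table \ref{tab:cartan} leaves only $W(m;\un)$ and $S(3;\un)^{(1)}$. In the first case $x_1\partial_1$ has the eigenvalue $-2$ on $x^{(\tau)}\partial_1\in X_{[s]}$, whereas its eigenvalues on $X_{[-1]}^*$ lie in $\{0,1\}$. This is impossible for $p\ge5$.

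\step{3}{We may assume that each $\partial_i$ is homogeneous, say of level $-w_i$, with $w_1\le w_2\le w_3$. Then}
\vspace{-\baselineskip}
\begin{align}\label{eq:d}
d&=\sum_{i=1}^3(q_i-2)w_i,& w_3&\ge0 .
\end{align}

The subspaces $\{v\in X_{[-1]}:(\ad v)^{p^j}=0\}=\sum_{n_i\le j}\ku\partial_i$ form a graded flag. A linear change of variables that preserves this flag induces an automorphism of $X$. So we may take the $\partial_i$ homogeneous, and we renumber the variables. An automorphism of $X$ that preserves the standard grading is determined by its restriction to $X_{[-1]}$. Hence the level on $X$ is the restriction of the grading of $W(3;\un)$ in which $x^{(a)}\partial_i$ has level $a\cdot w-w_i$.

The levels of the elements \eqref{eq:topS} are $\tau\cdot w-w_i-w_j$, while the levels of $S_{(0)}^\perp$ are the $d+w_i$. By Step 2 the two sums agree, which gives the formula for $d$. Then $w_3\ge0$ because $d\ge0$.

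\step{4}{Let $u_i\in S$ be a homogeneous lift of $\partial_i$. Then $U(\pg)\cdot S(\sigma)$ is spanned by elements}
\vspace{-\baselineskip}
\begin{align}\label{eq:span}
v&=(\ad u_1)^{a_1}(\ad u_2)^{a_2}v_0,& &0\le a_i<q_i,
\end{align}
\emph{where $a_i=0$ unless $w_i<0$, and $v_0\in S_{(s-1)}$ is homogeneous of level $\ge d$.}
\smallbreak

By Remark \ref{rem:orth} and Step 1,
\begin{align}\label{eq:deep}
S(\sigma)\subseteq S_{(1)}^\perp\subseteq S_{(s-1)}.
\end{align}
Let $\pg'$ consist of the elements of the restricted Lie algebra $\pg$ that preserve the filtration. If $D\in\pg$ is homogeneous and $D\notin\pg'$, then its leading term is a derivation of $\gr S$ of negative standard degree. Derivations of $\gr S$ preserve the perfect ideal $X$, and are determined by their restriction to it, since $X$ has zero centralizer. By \ref{L:der}, the leading term of $D$ is a linear combination of those of the $(\ad u_i)^{p^j}$ with $j<n_i$ and $w_i<0$. Subtracting and repeating, we see that these derivations span $\pg$ modulo $\pg'$. The claim follows from \eqref{eq:deep} and the PBW theorem for $\ug(\pg)$.

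\step{5}{Conclusion.}

Let $v$ be as in \eqref{eq:span} and $\xi\in S(\sigma)$. We show that $[v,\xi]=0$. As $s=|\tau|-2$, we have $v\in S_{(j)}$ with
\begin{align*}
j=s-1-a_1-a_2=(q_3-4)+(q_1-1-a_1)+(q_2-1-a_2)\ge1 .
\end{align*}
If $j\ge2$, then $[v,S]\subseteq S_{(1)}$. So $([v,\xi],S)=0$ by \eqref{eq:deep}, and $[v,\xi]=0$.

If $j=1$, then the same argument gives $[v,\xi]\in S_{(0)}^\perp$. Here $a_i=q_i-1$ and $w_i<0$ for $i=1,2$. By \eqref{eq:d}, the level of $v$ is at least
\begin{align*}
d-(q_1-1)w_1-(q_2-1)w_2=(q_3-2)w_3-w_1-w_2>w_3 .
\end{align*}
So $[v,\xi]$ has level $>d+w_3$, which exceeds all the levels of $S_{(0)}^\perp$. Again $[v,\xi]=0$.

Thus the centralizer of $U(\pg)\cdot S(\sigma)$ contains $S(\sigma)$. It is stable under $\pg$, so it contains $U(\pg)\cdot S(\sigma)$.
\end{proof}

\subsection{Chief factors}
Let $\ig$ be a graded isotropic ideal of $\dg$. Then $\ig^\perp$ is an ideal and $[\ig,\ig^\perp]=0$, by invariance. The quotient $\ig^\perp/\ig$ is a graded Lie algebra with an invariant form of degree $\delta$, on which $\dg$ acts by skew-symmetric derivations.

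\begin{prop}\label{prop:chief}
Let $M$ be a minimal graded $\dg$-submodule of $\ig^\perp/\ig$ on which the form is non-degenerate. Then the Lie algebra $M$ is abelian.
\end{prop}

\begin{proof}
Suppose not, so that $[M,M]=M$.

\step{1}{The structure of $M$.}

The socle of the $\dg$-module $M$ is stable under $(\ku^\times)^2$, so $M$ is semisimple. The non-zero homogeneous elements of $\End_\dg M$ are invertible, hence of degree $0$; thus $\End_\dg M=\ku$ and $M$ is a simple $\dg$-module. By \ref{L:block}, $M=S\ot\cO$. Let $\mg$ be the maximal ideal of $\cO$.

The action on $M/\mg M$ and on the centroid defines a split surjection $\Aut M\to\Aut S\times\Aut\cO$. Its kernel consists of $\cO$-linear maps that are the identity modulo $\mg$, so it is unipotent. Hence every torus of $\Aut M$ is conjugate to one in $\Aut S\times\Aut\cO$. We may therefore assume that $M=S\ot\cO$ is a tensor product of $\Z^2$-graded algebras, and that the $y_i$ are homogeneous. The socle of $\cO$ is spanned by $f=\prod_iy_i^{p-1}$, and $\deg f\in2\Z^2$. The elements of $\cO$ act on $M$ by self-adjoint operators, since $M$ is perfect and
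\begin{align*}
(y[u,v],w)&=(u,[yv,w])=(u,[v,yw])=([u,v],yw),& y&\in\cO .
\end{align*}

By \ref{D:zero}, $M_0=M(0,0)\oplus M(\delta)$, and the two summands are dual to each other. They are not zero: otherwise all homogeneous elements of $M$ would be ad-nilpotent, and $M$ would be nilpotent by the Engel--Jacobson theorem. The elements of $M(0,0)$ act diagonalizably on $M$, whose center is trivial. So Remark \ref{rem:orth} gives
\begin{align}\label{eq:socle}
M(\delta)\subseteq(\mg M)^\perp=S\ot f .
\end{align}

Set $Y=U(\dg_{>0})\cdot M(\delta)$. It is stable under $\dg_{\ge0}$. We have $Y_0=M(\delta)$ and, by \ref{D:gen}, $Y_n=\dg_1\cdot Y_{n-1}$ for $n\ge1$.

\step{2}{Let $\eg\supseteq\dg_{\ge0}$ be a graded subalgebra of $\dg$ with $(\eg_{<0}\cdot Y,Y)=0$. Then $U(\eg)\cdot Y\ne M$.}

We prove by induction on $n$ that $\eg_{-j}\cdot Y_n\subseteq Y$ for $0\le j\le n$. This is clear for $j=0$. Let $1\le j\le n$, $z\in\eg_{-j}$, $e\in\dg_1$ and $v\in Y_{n-1}$. Then
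\begin{align*}
z\cdot(e\cdot v)=[z,e]\cdot v+e\cdot(z\cdot v).
\end{align*}
The first summand is in $Y$ by induction, and so is the second if $j<n$. If $j=n$, then the second summand lies in $M_0$, and for every $\xi\in M(\delta)$
\begin{align*}
(e\cdot(z\cdot v),\xi)=-(z\cdot v,e\cdot\xi)=0 .
\end{align*}
Hence it lies in $M(\delta)=Y_0$. It follows that $Y+M_{<0}$ is stable under $\eg_{<0}$. So it contains $U(\eg)\cdot Y=U(\eg_{<0})\cdot Y$, and it does not contain $M(0,0)$.

\medbreak
We now reach a contradiction in each of two cases.

\case{1}{Some $y_i$ has positive level.}

Let $J$ be the ideal generated by $\cO_{>0}$, and let $t$ be maximal with $J^t\ne0$. Then $t\ge2$ and $f\in J^t$. The derivations of positive level preserve $J$, so $Y\subseteq J^tM$ by \eqref{eq:socle}. Hence $\dg\cdot Y\subseteq J^{t-1}M$, and
\begin{align*}
(\dg\cdot Y,Y)\subseteq(M,J^{2t-1}M)=0 .
\end{align*}
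Step 2 with $\eg=\dg$ contradicts the simplicity of $M$.

\case{2}{All the $y_i$ have level $\le0$; this includes $\cO=\ku$.}

The formula $(u,v)_S=(u\ot1,v\ot f)$ defines an invariant form on $S$ of degree $\sigma=\delta-\deg f$. It is non-degenerate because $S\ot f=(\mg M)^\perp$. The hypotheses of Proposition \ref{prop:simple} hold, and $M(\delta)=S(\sigma)\ot f$ by \eqref{eq:socle}. As $\cO=\cO_{\le0}$, the derivations of $M$ of positive level lie in $(\pg\ot\cO)\oplus(\id\ot\Der\cO)$. Hence
\begin{align*}
Y\subseteq\big(U(\pg)\cdot S(\sigma)\big)\ot\cO,
\end{align*}
and $[Y,Y]=0$ by Proposition \ref{prop:simple}. Thus $([M,Y],Y)=0$, and Step 2 applies to $\eg=\dg_{\ge0}+\widetilde M$, where $\widetilde M\subseteq\ig^\perp$ is the preimage of $M$.

So $N=U(\eg)\cdot Y$ is a proper non-zero ideal of $M$, stable under $\dg_{\ge0}$. In particular $N\subseteq\mg M$. But $\dg_{<0}$ maps $\cO$ into $\cO_{<0}\subseteq\mg$, so it preserves $\mg M$. Then $U(\dg)\cdot N=U(\dg_{<0})\cdot N\subseteq\mg M$, contradicting the simplicity of $M$.
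\end{proof}

\subsection{Proof of Theorem \ref{thm:lie}}
We use the familiar reduction by a maximal isotropic ideal, cf.\ \cite{Bo}. Let $\ig$ be maximal among the graded isotropic ideals of $\dg$. Then $\ig^\perp/\ig$ has no non-zero graded isotropic submodule, so it is an orthogonal direct sum of minimal graded submodules. These are ideals, and they are abelian by Proposition \ref{prop:chief}. Hence $[\ig^\perp,\ig^\perp]\subseteq\ig$, and $(\ad z)^3=0$ on $\dg$ for all $z\in\ig^\perp$. By \ref{D:zero} and Remark \ref{rem:orth}, $\ag\subseteq(\ig^\perp)^\perp=\ig$, and $\ig$ is abelian. \qed

\section{The commutator filtration}\label{sec:filtration}

\subsection{The setting and the statement}
In this Section $\Gamma$ is an abelian $p$-group and $I=(\ku\Gamma)^+$, a nilpotent ideal. Let $R$ be a pre-Nichols algebra in $\yd{\Gamma}$ such that the support of $V=R^1$ generates $\Gamma$. We only assume that $\GK R<\infty$. Let $A=R\#\ku\Gamma=\bigoplus_nA^n$, and let $K$ be the subalgebra of $A$ generated by the elements
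\begin{align}\label{eq:K}
&[x_1,[x_2,\dots,[x_n,\gamma]\dots]],& &n\ge0,\ x_i\in V,\ \gamma\in\Gamma .
\end{align}

\begin{theorem}\label{thm:prenichols}
$K$ is a commutative, finitely generated, graded Hopf subalgebra of $A$. If $C=K\cap R$, then $K=C\#\ku\Gamma$, $C^1=I\cdot V$, and the sequence $C\hookrightarrow R\twoheadrightarrow R/RC^+$ is $\Gamma$-abelian.
\end{theorem}

\subsection{The Lie bialgebra}
We use Kapranov's filtration \cite{Ka}. Let $A^{[1]}=A$ and $A^{[i+1]}=[A,A^{[i]}]$. Let $F^j$ be the span of the products $a_1\cdots a_r$ with $a_t\in A^{[i_t]}$ and $\sum_t(i_t-1)\ge j$. This is the smallest decreasing filtration with
\begin{align}\label{eq:F}
F^0&=A,& F^iF^j&\subseteq F^{i+j},& [F^i,F^j]&\subseteq F^{i+j+1}.
\end{align}
The tensor product filtration of $A\ot A$ also satisfies \eqref{eq:F}. By minimality, $\Delta(F^j)\subseteq\sum_iF^i\ot F^{j-i}$.

Each $F^j$ is graded, and we set $F^jA^n=F^j\cap A^n$. We have $F^j\subseteq(A^+)^j$, and $A^+$ is nilpotent modulo $\bigoplus_{m>n}A^m$. Hence the filtration of each $A^n$ is finite. Also $F^1A^0=0$ and, by \eqref{eq:skew}, $F^1A^1=(I\cdot V)\ku\Gamma$. Let
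\begin{align*}
P&=\bigoplus_{n,j\ge0}P^{n,j},& P^{n,j}&=F^jA^n/F^{j+1}A^n .
\end{align*}
Then $P$ is a bigraded commutative Hopf algebra. The commutator induces a Poisson bracket of bidegree $(0,1)$, and $\Delta$ is a Poisson map.

Therefore $L=P^+/(P^+)^2=\bigoplus L^{n,j}$ is a Lie bialgebra, the cotangent Lie bialgebra of $P$ \cite{Dr}. Its bracket is induced by the Poisson bracket, and its cobracket $\beta$ by $\Delta-\Delta^{\operatorname{op}}$. No smoothness is needed here: the cocycle condition is the identity $\Delta\{a,b\}=\{\Delta a,\Delta b\}$ read in $L\ot L$.

By the definition of $F$, the Poisson algebra $P$ is generated by $A/F^1$. So the Lie algebra $L$ is generated by the classes $\xi_\gamma\in L^{0,0}=I/I^2$ of the elements $\gamma-1$, together with the classes $\bar x\in L^{1,0}\simeq V/I\cdot V$ of the elements $x\in V$. By \eqref{eq:skew},
\begin{align}\label{eq:cobracket}
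\beta(\xi_\gamma)&=0,& \beta(\bar x)&=\xi_g\ot\bar x-\bar x\ot\xi_g,& x&\in V_g .
\end{align}
We regrade $L$ by setting
\begin{align*}
L(n,k)=L^{n,\,n+k-1}.
\end{align*}
Then the bracket has degree $(0,0)$ and the cobracket has degree $\delta$. Moreover $L_0=L(\delta)=I/I^2$ is abelian, $\bar x\in L(1,0)$, and $L_{>0}$ is generated by $L_1$.

\begin{lemma}\label{lemma:finite}
$\dim L<\infty$.
\end{lemma}

\begin{proof}
Otherwise $L_n\ne0$ for all $n\ge1$, since $L_{n+1}=[L_1,L_n]$. Now $P/IP$, graded by $n$, is a connected commutative Hopf algebra whose space of indecomposables is $L_{>0}$. By Borel's theorem \cite[Theorem 7.11]{MM}, it is a tensor product of algebras with one generator. So $\dim A^n$ is at least the number of partitions of $n$ into distinct parts. This number grows faster than any polynomial, contradicting $\GK R<\infty$.
\end{proof}

\begin{lemma}\label{lemma:depth}
$F^{n+1}A^n=0$ for all $n\ge0$.
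\end{lemma}

\begin{proof}
Let $\dg=L\oplus L^*$ be the double of $L$, where $L(\alpha)^*$ has degree $\delta-\alpha$. It is a $\Z^2$-graded Lie algebra with an invariant form of degree $\delta$, and \ref{D:gen} holds because $\dg_{>0}=L_{>0}$.

We check \ref{D:zero}. Here $\ag=I/I^2$ and $\hg=\ag^*=\Hom(\Gamma,\ku)$. The subalgebra $\dg_0=\hg\oplus\ag$ is abelian, since the bracket and the cobracket vanish on $\ag$. Thus $\hg$ preserves $L=\ag\oplus\dg_{>0}$. By \eqref{eq:cobracket}, $[\eta,\bar x]=\pm\eta(g)\bar x$ for $\eta\in\hg$ and $x\in V_g$. So $\hg$ acts diagonalizably on the generators of $L$, hence on $L$, and by duality on $\dg_{<0}$. The action is faithful, because $V_g\ne I\cdot V_g$ for every $g\in\supp V$, and $\supp V$ generates $\Gamma$.

By Theorem \ref{thm:lie}, $\ag$ lies in an abelian ideal of $L$. Now $L(n,k)$ is spanned by Lie monomials in $n$ elements $\bar x$ and $k$ elements of $\ag$. Hence $L(n,k)=0$ for $k\ge2$; that is, $L^{n,j}=0$ for $j>n$.

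We deduce that $P^{n,j}=0$ for $j>n$, by induction on $n$. Indeed, $P^{n,j}\subseteq(P^+)^2$. Products of two factors with positive first degree contribute nothing, by induction. So $P^{n,j}=IP^{n,j}$, and $I$ is nilpotent. The Lemma follows because the filtration of $A^n$ is finite.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prenichols}}
Let $K'=\bigoplus_nF^nA^n$. By \eqref{eq:F} it is a subalgebra containing $\Gamma$, and $[V,K']\subseteq K'$. By Lemma \ref{lemma:depth} it is commutative:
\begin{align*}
[F^nA^n,F^mA^m]\subseteq F^{n+m+1}A^{n+m}=0 .
\end{align*}
Next, $\Delta(F^nA^n)$ is contained in the sum of the spaces $F^iA^m\ot F^{n-i}A^{n-m}$. By Lemma \ref{lemma:depth} these vanish unless $i=m$. So $K'$ is a graded subbialgebra with $\ku\Gamma$ in degree $0$, hence a Hopf subalgebra.

As an algebra, $K'=\bigoplus_nP^{n,n}$. Now $P$ is generated by $\Gamma$ and homogeneous lifts of a basis of $L_{>0}$, and it has no component with $j>n$. So $K'$ is generated by $\Gamma$ and lifts of spanning sets of the $L^{n,n}=L(n,1)$. These spaces are spanned by the classes of the elements \eqref{eq:K}. Thus $K'=K$, and $K$ is finitely generated by Lemma \ref{lemma:finite}.

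Being a graded Hopf subalgebra that contains $\Gamma$, $K$ equals $C\#\ku\Gamma$, where $C=K\cap R$ is a Hopf subalgebra of $R$. Also $C^1=V\cap F^1A^1=I\cdot V$. Since $K$ is commutative, so is $C$, and $\Gamma$ acts trivially on it. From $[V,C^+]\subseteq C^+$ we get $RC^+=C^+R$. So $Q=R/RC^+$ is a graded Hopf algebra in $\yd{\Gamma}$, and $R\simeq Q\ot C$ by freeness. Finally $Q$ is generated by the primitive elements in $V/I\cdot V$. Hence $\Gamma$ acts trivially on $Q$, and $Q$ is cocommutative. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof-main}
The dual $R=\cR^*$ is a finite-dimensional pre-Nichols algebra in $\yd{G}$, and $\supp R^1$ generates $\Gamma$. By Lemma \ref{lemma:support}, $\Gamma$ is abelian. Apply Theorem \ref{thm:prenichols} to $R$ viewed in $\yd{\Gamma}$. By \eqref{eq:K}, $K$ is stable under conjugation by $G$. So $C\hookrightarrow R\twoheadrightarrow Q$ is a $\Gamma$-abelian sequence in $\yd{G}$. Its dual $\mathcal C\hookrightarrow\cR\twoheadrightarrow\mathcal Q$, with $\mathcal C=Q^*$ and $\mathcal Q=C^*$, is also $\Gamma$-abelian, and Lemma \ref{lemma:bosonization} applies. \qed

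\medbreak
Theorem \ref{thm:prenichols} also explains, over abelian $p$-groups, why the analogues in \cite{AAH2} of Nichols algebras of finite $\GK$ are finite-dimensional.

\begin{coro}
Let $\Gamma$ be an abelian $p$-group and let $V\in\yd{\Gamma}$ be finite-dimensional. If $\GK\toba(V)<\infty$, then $\dim\toba(V)<\infty$.
\end{coro}

\begin{proof}
We may assume that $\supp V$ generates $\Gamma$. By Lemma \ref{lemma:finite}, $P$ is noetherian, so the graded left ideals of $\toba(V)\#\ku\Gamma$ are finitely generated. Let $B$ be any commutative graded Hopf subalgebra of $\toba(V)$ with trivial action of $\Gamma$. By freeness, $B$ is finitely generated. The skew derivations of $\toba(V)$ restrict to derivations of $B$, so they annihilate $b^p$ for $b\in B^+$. Hence $b^p=0$ and $\dim B<\infty$. This applies to $C\subseteq\toba(V)$, and likewise to $Q^*\subseteq\toba(V)^*\simeq\toba(V^*)$.
\end{proof}

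\section{Diagrams and graded group schemes}\label{sec:classification}

\subsection{Proof of Theorem \ref{thm:classification}}
Consider any finite-dimensional $\N_0$-graded abelian extension $\ku\to K\to A\to Q\to\ku$ with $K^0=\ku\Gamma$ and with $Q$ connected and generated by $Q^1$. Then $A^0=\ku\Gamma$, so $A=R\#\ku\Gamma$ for a graded Hopf algebra $R$ in $\yd{\Gamma}$, and $V=R^1$ maps onto $Q^1$.

The associated cocommutative Hopf algebra $\cU=Q\bowtie K^*$ is built from the canonical action of $Q$ on $K$ and coaction of $K$ on $Q$, see \cite{Ma} or \cite[\S2]{AN}. So it is $\Z$-graded, with $\cU^+=Q$ and $\cU^-=K^*$. Its Lie algebra $\g$ has $\g_1=Q^1$ and $\g_{\le0}=(K^+/(K^+)^2)^*$. The weights of $\g_1$ are, up to inversion, the $\Gamma$-degrees of $V/(V\cap K)\simeq Q^1$.

The action of $Q$ on $K$ comes from the adjoint action of $A$. As $K$ is commutative, \eqref{eq:skew} shows that the image $\bar x\in Q^1$ of $x\in V$ acts by $k\mapsto[x,k]$. If $z\in\g_{<0}$, then $[z,\bar x]\in\g_{\le0}$ is, up to sign, the functional $k\mapsto z([x,k])$. So Definition \ref{def:datum} \ref{item:transitive} says that $[V,K]$ spans $K^+/(K^+)^2$ in positive degrees. Equivalently,
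\begin{align}\label{eq:generated}
K\text{ is generated by the elements \eqref{eq:K}}.
\end{align}
Under \eqref{eq:generated} we have $V\cap K=I\cdot V$, and $V/I\cdot V$ has the same support as $V$.

Now let $R$ be a finite-dimensional pre-Nichols algebra such that $\supp V$ generates $\Gamma$. Theorem \ref{thm:prenichols} and Lemma \ref{lemma:bosonization} give an extension as above that satisfies \eqref{eq:generated}, so $\cU$ is a $\Gamma$-datum.

Conversely, let $A$ be a graded extension associated with a $\Gamma$-datum. The subalgebra generated by $\Gamma$ and $V$ is a Hopf subalgebra. It contains $K$ by \eqref{eq:generated} and maps onto $Q$, so it equals $A$. Thus $R$ is a pre-Nichols algebra, and $\supp V$ generates $\Gamma$. By \eqref{eq:generated}, $R$ determines $K$, hence also the sequence and the datum. Finally, every datum has at least one graded extension, namely the split one. \qed

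\subsection{Realizations}
Let $\g$ be a finite-dimensional $\Z$-graded restricted Lie algebra. Assume that $\g_0$ is a torus acting faithfully on $\g_1$, that $\g_1$ generates the restricted Lie algebra $\g_{>0}$, and that $\g_{<0}$ contains no non-zero ideal of $\g$. Let $\Gamma$ be the character group of $\ug(\g_0)$. The factorization $\ug(\g)=\ug(\g_{>0})\ug(\g_{\le0})$, cf.\ \cite[\S2]{AN}, is then a $\Gamma$-datum. Indeed, an element of $\g_{<0}$ that commutes with $\g_1$ generates an ideal inside $\g_{<0}$. We obtain a pre-Nichols algebra $R$, and a diagram $R^*$, with
\begin{align*}
\dim R^1&=\dim\g_1+\dim\g_{-1},& \dim R&=p^{\dim\g-\dim\g_0}.
\end{align*}
For $\g=\mathfrak{sl}_2$ this is the Jordan plane, in agreement with \cite{AP,AN}.

\begin{example}\label{exa:witt}
Let $\g=W(m;\underline1)$, graded by $\deg x_i=-p^{i-1}$. By the uniqueness of $p$-adic expansions, $\g_{-1}$, $\g_0$ and $\g_1$ have the respective bases
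\begin{align*}
&x_1x_j\partial_j,& &x_j\partial_j,& &(x_1\cdots x_{j-1})^{p-1}\partial_j,& &1\le j\le m .
\end{align*}
Also $\g_{>0}$ is spanned by the $x^{(a)}\partial_j$ with $x^{(a)}$ a monomial in $x_1,\dots,x_{j-1}$, so it is generated by $\g_1$. As $\g$ is simple, all the assumptions hold. We get a pre-Nichols algebra over $(\Z/p)^m$ with $2m$ generators and of dimension $p^{m(p^m-1)}$. For $m=1$ it has dimension $p^{p-1}$ and projects onto the Jordan plane; its bosonization is a modular analogue of the Connes--Moscovici Hopf algebra \cite{CM}.
\end{example}

\begin{remark}\label{rem:char2}
Theorem \ref{thm:main} implies that $(\gamma-1)^2\cdot\cR^1=0$ for all $\gamma\in\Gamma$. This fails for $p=2$. Let $g$ be the companion matrix of $(t+1)(t^2+1)$, and consider the braiding $c(u\ot v)=gv\ot u$ on $\Z^3$. Over $\mathbb C$ it is of diagonal type. Its Dynkin diagram is a chain with vertices $q,-1,q^{-1}$ and edges $q^{-1},q$, where $q=\sqrt{-1}$. So its Nichols algebra is finite-dimensional \cite[Table 2, row 8]{He}. The ranks of the quantum symmetrizers do not increase on reduction modulo $2$, where $g$ becomes a unipotent Jordan block of size $3$. Thus this block has a finite-dimensional Nichols algebra over $\Z/4$ in characteristic $2$.
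\end{remark}

\section{Cohomology}\label{sec:cohomology}

\subsection{The setting and the statement}
We say that an augmented algebra \emph{has fgc} if it has the two properties in Theorem \ref{thm:fgc}. Every finite-dimensional split abelian extension has fgc; this is proved in \cite{AN} from results of Negron \cite{Ne} and Schauenburg \cite{Sc}. Theorem \ref{thm:main} does not provide a splitting, but we can enlarge $\gr H$ to obtain one.

\begin{prop}\label{prop:embedding}
Let $H$ be as in Theorem \ref{thm:main}. There are a finite-dimensional split abelian extension $\widetilde H$ and an embedding of augmented algebras $\gr H\hookrightarrow\widetilde H$ such that $\widetilde H$ is a free left $\gr H$-module.
\end{prop}

\begin{proof}
Let $R=\cR^*$, $V=R^1$ and $K=C\#\ku\Gamma\subseteq A=R\#\ku\Gamma$ be as in \S\ref{subsec:proof-main}. Choose a $\Gamma$-graded complement $V'$ of $C^1$ in $V$.

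\step{1}{A cover of $R$.}

Let $\widehat A=K\ot T(V')$ be the smash product in which $x\in V'$ acts on $K$ by the derivation $k\mapsto[x,k]$, computed in $A$. For $x\in V'_g$ and $k\in K$, the commutativity of $K$ gives
\begin{align*}
[x\ot1+g\ot x,\Delta(k)]=[x,k_{(1)}]\ot k_{(2)}+gk_{(1)}\ot[x,k_{(2)}],
\end{align*}
both in $\widehat A\ot\widehat A$ and in $A\ot A$. The computation in $A\ot A$ shows that this element of $K\ot K$ is $\Delta([x,k])$. So \eqref{eq:skew} extends the comultiplication of $K$ to $\widehat A$, which becomes a graded Hopf algebra projecting onto $A$. We have $\widehat A=\widehat R\#\ku\Gamma$, where $\widehat R=C\ot T(V')=T(V')\ot C$ and $\widehat R^1=V$.

\step{2}{A larger group.}

Let $\Phi$ be the group of $\Gamma$-graded automorphisms of $V$ that are the identity on $C^1$ and on $V/C^1$. It is abelian of exponent dividing $p$. As $C^1$ commutes with $K$, each element of $\Phi$ extends to a Hopf algebra automorphism of $\widehat A$ that fixes $K$ pointwise. Similarly, the actions of $G$ on $K$ and on $V$ extend to $\widehat A$.

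For $g\in G$, there is a unique $\varphi_g\in\Phi$ such that $\rho(g)=\varphi_g^{-1}\circ g$ preserves $V'$. Then $\rho(g)$ acts on $K$ as $g$, and on $V'$ as $g$ does on $V/C^1$. So $\rho$ is a second action of $G$ on $\widehat A$, trivial on $\Gamma$, and it normalizes $\Phi$. Let $\Phi_0\subseteq\Phi$ be the finite subgroup generated by the $\rho(G)$-conjugates of all the $\varphi_g$. Set
\begin{align*}
\Lambda&=\Gamma\times\Phi_0,& \widetilde G&=\Lambda\rtimes G,
\end{align*}
where $G$ acts on $\Gamma$ by conjugation and on $\Phi_0$ through $\rho$. Let $(\gamma,\varphi,g)\in\widetilde G$ act on $\widehat R$ as $\varphi_\gamma\varphi\rho(g)$. This is an action, since $\rho(g)\varphi_\gamma\rho(g)^{-1}=\varphi_{g\gamma g^{-1}}$. With its grading by $\Gamma\subseteq\Lambda$, $\widehat R$ is a Hopf algebra in $\yd{\widetilde G}$, and
\begin{align*}
C\hookrightarrow\widehat R\twoheadrightarrow\widehat R/\widehat RC^+=T(V')
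\end{align*}
is $\Lambda$-abelian. The original action of $G$ is recovered through the injective homomorphism $\iota:G\to\widetilde G$, $g\mapsto(1,\varphi_g,g)$.

\step{3}{A finite-dimensional subalgebra of the dual.}

The dual sequence $B\hookrightarrow\widehat R^*\overset{\pi}{\twoheadrightarrow}C^*$, with $B=T(V')^*$, is $\Lambda$-abelian. The shuffle algebra $B$ is commutative and $b^p=0$ for $b\in B^+$. So $B$ is locally finite, that is, its finitely generated subalgebras are finite-dimensional. Now $\widehat R^*$ is a free right $B$-module of finite rank. It therefore embeds into a matrix algebra over $B$, and is locally finite too.

Let $\widetilde\cR$ be the subalgebra of $\widehat R^*$ generated by the components of degree at most the top degree of $R$. It is a finite-dimensional Hopf subalgebra in $\yd{\widetilde G}$ that contains $\cR=R^*$. It maps onto $C^*$, with coinvariants $B\cap\widetilde\cR$. By Lemma \ref{lemma:bosonization}, $\widetilde H=\widetilde\cR\#\ku\widetilde G$ is an abelian extension with quotient $C^*\#\ku G$.

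\step{4}{The extension is split.}

The right ideal $V'\widehat R$ is a complement of $C$ in $\widehat R$. It is graded, $\Gamma$-graded and stable under $\rho(G)$. It is also a coideal, because for $x\in V'_g$ and $r\in\widehat R$
\begin{align*}
\Delta(xr)=xr^{(1)}\ot r^{(2)}+g\cdot r^{(1)}\ot xr^{(2)} .
\end{align*}
By \eqref{eq:pairing}, its annihilator $Z\subseteq\widehat R^*$ is a left coideal subalgebra, which is $\Gamma$-graded and stable under $\rho(G)$. Moreover $\pi:Z\to C^*$ is bijective, so $Z\subseteq\widetilde\cR$ by degrees. Hence $Z\#\ku(1\rtimes G)$ is a left coideal subalgebra of $\widetilde H$ that maps isomorphically onto $C^*\#\ku G$. Lemma \ref{lemma:bosonization} gives the splitting.

\medbreak
Finally, $\cR$ is stable under $\Gamma$ and $\iota(G)$, and $\gr H\simeq\cR\#\ku\iota(G)$ as augmented algebras. The Hopf subalgebra $\cR\#\ku(\Gamma\iota(G))$ of $\widetilde H$ is free over this subalgebra, and $\widetilde H$ is free over it by the Nichols--Zoeller theorem.
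\end{proof}

\subsection{Proof of Theorem \ref{thm:fgc}}
Let $\widetilde H$ be as in Proposition \ref{prop:embedding}; it has fgc by \cite{AN}. For a finite-dimensional $\gr H$-module $N$, freeness gives an isomorphism of $\Ext^*_{\widetilde H}(\ku,\ku)$-modules
\begin{align*}
\Ext^*_{\gr H}(\ku,N)\simeq\Ext^*_{\widetilde H}\big(\ku,\Hom_{\gr H}(\widetilde H,N)\big),
\end{align*}
where the action on the left is by restriction. So the left-hand side is a finitely generated module over $\Ext^*_{\widetilde H}(\ku,\ku)$, and a fortiori over $\Ext^*_{\gr H}(\ku,\ku)$. Taking $N=\ku$, we see that $\Ext^*_{\gr H}(\ku,\ku)$ is a finite module over a finitely generated subalgebra. Hence it is a finitely generated algebra. \qed

\end{document}
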